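\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The modulus of the elastic scattering amplitude: a comparison principle for the unitarity equation and uniqueness of the phase up to $\sin\mu=0.95$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In elastic scattering of spinless particles, the differential cross section gives the modulus of the scattering amplitude, and unitarity gives a nonlinear integral equation for its phase. Martin conjectured in 1969 that this equation determines the phase, up to one trivial ambiguity, whenever an explicit functional $\sin\mu$ of the cross section is less than $1$. He proved uniqueness for $\sin\mu<0.79$, and Gangal and Kupsch extended it to $\sin\mu<0.86$ in 1984. We prove uniqueness for $\sin\mu\le 0.95$ in the class of all continuous amplitudes. The main tool is a positivity theorem for a family of quadratic forms, which bound from below the form associated with a pair of solutions. The conjecture is not settled here for $0.95<\sin\mu<1$.
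\end{abstract}

\section{Introduction}

Inverse scattering theory usually starts from the complex scattering amplitude, whereas a quantum scattering experiment measures only its modulus. If the scattering is elastic, conservation of probability ties the missing phase to the modulus at the same energy. Whether this constraint determines the phase is the basic uniqueness question of phase shift analysis.

For spinless particles with a rotation invariant interaction, the amplitude $f$ at a fixed wave number $k>0$ depends only on the cosine $z$ of the scattering angle. Put $F=kf$. The differential cross section is $k^{-2}|F|^2$, and elastic unitarity reads
\begin{equation}\label{eq:unit}
 \Im F(\theta\cdot\theta')=\int_{S^2}F(\theta\cdot\omega)\,\overline{F(\omega\cdot\theta')}\,d\omega,
 \qquad \theta,\theta'\in S^2,
\end{equation}
where $d\omega$ is the rotation invariant probability measure on the sphere. The substitution $F\mapsto-\overline F$ preserves both \eqref{eq:unit} and $M=|F|$. It is called the \emph{trivial ambiguity}. Crichton \cite{Cr} showed that there can be other ambiguities.

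Sufficient conditions for existence and uniqueness go back to Newton \cite{Ne} and Martin \cite{Ma}, see also \cite{AJW}. They are expressed through the number
\begin{equation}\label{eq:mu}
 \sin\mu:=\max_{\theta,\theta'\in S^2}\frac1{M(\theta\cdot\theta')}\int_{S^2}M(\theta\cdot\omega)M(\omega\cdot\theta')\,d\omega ,
\end{equation}
which is computed directly from the data and, despite the traditional notation, may exceed $1$. Martin proved existence for $\sin\mu<1$ and, by a contraction argument, uniqueness for $\sin\mu<((\sqrt5-1)/2)^{1/2}\approx0.79$. He also proved uniqueness among polynomial amplitudes for $\sin\mu<1$, and conjectured that the restriction to polynomials is unnecessary.

For general amplitudes the best earlier result that we know is due to Gangal and Kupsch \cite{GK}, who obtained uniqueness for $\sin\mu<0.86$. (We quote this constant from the recent accounts \cite{DSZ,NP}. In \cite{MR} the same paper is credited with $0.89$.) In the other direction, nontrivial ambiguities with infinitely many partial waves were constructed in \cite{IM}, and an example with $\sin\mu\approx1.67$ was found numerically in \cite{DSZ}.

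In this paper we prove uniqueness for $\sin\mu\le0.95$. We assume no analyticity, no bound on the number of partial waves and no bound on the total cross section. We do not prove Martin's conjecture in its whole range.

Let us describe the argument. The difference of two solutions satisfies a linear equation, which belongs to a symmetric quadratic form. A weighted $L^2$ estimate shows that this equation has only the zero solution if the mean value of $M$ is not too large. In the remaining case we subtract a constant from $M$ in the kernel of the equation. The estimate then applies to the modified equation, with room for an additional constant shift, and a deformation argument shows that the modified form is positive definite. Unlike injectivity, positivity can be transferred by comparison. We compare the two forms one partial wave at a time, and we treat the $s$-wave separately.

Section \ref{sec:main} contains the statements. In Section \ref{sec:apriori} we collect estimates for a single solution, and in Section \ref{sec:two} we derive relations between two solutions with the same modulus. The positivity theorem is established in Section \ref{sec:pos} and applied in Section \ref{sec:proofs}. Section \ref{sec:disc} comments on the assumptions, and Section \ref{sec:concl} concludes.

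\section{Main results}\label{sec:main}

Throughout the paper we assume that
\begin{equation}\label{eq:M}
 M\in C([-1,1],\mathbb R),\qquad M(z)>0\quad\text{for all } z\in[-1,1].
\end{equation}

\begin{problem}\label{prob}
Given $M$, find $F\in C([-1,1],\mathbb C)$ which satisfies \eqref{eq:unit} and $|F|=M$.
\end{problem}

\paragraph{Notation.}
We write $\av f=\frac12\int_{-1}^1f(z)\,dz$, and $L^2$ denotes the real Hilbert space with scalar product $\av{fg}$. The Legendre polynomials $P_l$ satisfy $P_0=1$, $P_1(z)=z$, $|P_l|\le1$ and $\av{P_l^2}=(2l+1)^{-1}$. The Legendre coefficients of a function $f$ are $f_l=\av{fP_l}$, so that $f_0=\av f$.

For $\theta\cdot\theta'=z$, let $\nu_z$ be the image of $d\omega$ under the map $\omega\mapsto(z_1,z_2)=(\theta\cdot\omega,\omega\cdot\theta')$. This probability measure depends only on $z$, and it is invariant under the exchange of $z_1$ and $z_2$. We put
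\[
 (f*g)(z)=\int f(z_1)g(z_2)\,d\nu_z,\qquad \delta f=f(z_1)-f(z_2).
\]
For $f,g\in L^2$ the Funk--Hecke formula and Parseval's identity give
\begin{equation}\label{eq:FH}
 (f*g)_l=f_lg_l,\qquad \av{fg}=\sum_{l\ge0}(2l+1)f_lg_l .
\end{equation}
In this notation \eqref{eq:unit} becomes $\Im F=F*\overline F$.

\subsection{Uniqueness for $\sin\mu\le0.95$}

\begin{theorem}\label{thm:main}
Let $M$ satisfy \eqref{eq:M} and let $\sin\mu\le0.95$. If $F^+$ and $F^-$ are solutions of Problem \ref{prob}, then $F^-=F^+$ or $F^-=-\overline{F^+}$.
\end{theorem}

The proof is given in Section \ref{sec:proofmain}.

\begin{corollary}
Let $k>0$ be fixed and let $M$ be as in Theorem \ref{thm:main}. Then at most two real, bounded, exponentially decreasing central potentials on $\mathbb R^3$ have the differential cross section $k^{-2}M^2$ at the energy $k^2$.
\end{corollary}

\begin{proof}
The normalized amplitude of such a potential solves Problem \ref{prob}, so it is one of at most two functions. By \cite{No}, a real potential $V\in L^\infty(\mathbb R^3)$ with $|V(x)|\le Ce^{-a|x|}$ for some $a,C>0$ is determined in this class by its scattering amplitude at one positive energy.
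\end{proof}

\subsection{A criterion involving the mean value of the modulus}

Theorem \ref{thm:main} follows from a criterion with two parameters. Suppose that
\begin{equation}\label{eq:K}
 M*M\le KM\qquad\text{for some } K\in(0,1),
\end{equation}
that is, $\sin\mu\le K$. Put
\begin{equation}\label{eq:par}
 m=\av M,\qquad \varepsilon=\sqrt{1-K^2},\qquad u=2m-K,\qquad v=\varepsilon^2/K .
\end{equation}
Lemma \ref{lem:low} below shows that $u\le K$. For $0<u\le K$ we define
\begin{equation}\label{eq:rhg}
 r(u)=K-\frac{1+\varepsilon}2\,u,\qquad
 h(u)=1-\varepsilon+\frac{K\,r(u)}{\sqrt{1-r(u)^2}},\qquad
 g(u)=\frac{u(u-v)}{u+v}.
\end{equation}
Here $0<r(u)<1$.

\begin{theorem}\label{thm:crit}
Let $M$ satisfy \eqref{eq:M} and \eqref{eq:K}. Suppose that either $u\le v$, or $u>v$ and
\begin{equation}\label{eq:crit}
 h(u)^2g(u)<8v .
\end{equation}
Then any two solutions of Problem \ref{prob} coincide up to the trivial ambiguity.
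\end{theorem}

The proof is given in Section \ref{sec:proofcrit}.

\section{A priori estimates for unitary amplitudes}\label{sec:apriori}

From now on $M$ satisfies \eqref{eq:M} and \eqref{eq:K}. The first lemma is due to Martin \cite{Ma}. We include its short proof.

\begin{lemma}\label{lem:phase}
Let $F$ solve Problem \ref{prob}. After replacing $F$ by $-\overline F$ if necessary, we have $F=Me^{i\varphi}$ with a continuous function $\varphi$ such that
\begin{equation}\label{eq:range}
 0<\varphi\le\arcsin K .
\end{equation}
In particular, $0<\sin\varphi\le K$ and $\varepsilon\le\cos\varphi<1$.
\end{lemma}

\begin{proof}
By \eqref{eq:unit} and \eqref{eq:K} we have $|\Im F|\le KM$. Hence $\Re F$ has no zeros, and we may assume that it is positive. Then $F=Me^{i\varphi}$ with $\varphi$ continuous and $|\varphi|\le\arcsin K$, and \eqref{eq:unit} gives
\begin{equation}\label{eq:phase}
 M(z)\sin\varphi(z)=\int M(z_1)M(z_2)\cos\delta\varphi\;d\nu_z .
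\end{equation}
Suppose that $\min\varphi=-\beta<0$. Then $|\delta\varphi|\le\pi/2+\beta$, so $\cos\delta\varphi\ge-\sin\beta$. At a minimum point of $\varphi$, equation \eqref{eq:phase} yields $-\sin\beta\ge-K\sin\beta$, which is false. Thus $\varphi\ge0$. It follows that $|\delta\varphi|<\pi/2$, and then \eqref{eq:phase} shows that $\varphi>0$.
\end{proof}

We call a solution \emph{normalized} if \eqref{eq:range} holds. For such a solution the functions $A=\Re F$ and $B=\Im F$ are positive, and
\begin{equation}\label{eq:AB}
 B=A*A+B*B,\qquad B_l=A_l^2+B_l^2,\quad l\ge0 .
\end{equation}

The next lemma is an elementary fact about convolution inequalities on the sphere. For the inequality $f*f\le f$ on $\mathbb R^d$, see \cite{CJLL}.

\begin{lemma}\label{lem:low}
If $f$ is continuous and positive and $f*f\le\lambda f$, then $\av f\le\lambda$ and $f\ge2\av f-\lambda$. In particular,
\begin{equation}\label{eq:low}
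 u\le K,\qquad M\ge u,\qquad B\ge2B_0-1,
\end{equation}
where $B$ is the imaginary part of any normalized solution.
\end{lemma}

\begin{proof}
Taking mean values gives $\av f^2\le\lambda\av f$. Let $a=\min f=f(z_0)$. Then
\[
 0\le\bigl((f-a)*(f-a)\bigr)(z_0)\le\lambda a-2a\av f+a^2,
\]
and we divide by $a>0$. To obtain \eqref{eq:low}, take $(f,\lambda)=(M,K)$ and $(f,\lambda)=(B,1)$. The second choice is allowed by \eqref{eq:AB}, since $A*A\ge0$.
\end{proof}

\begin{lemma}\label{lem:osc}
If $f$ takes values in an interval of length $L$, then $|f_l|\le L/4$ for all $l\ge1$.
\end{lemma}

\begin{proof}
Subtracting the midpoint of the interval from $f$ does not change $f_l$, so $|f_l|\le\frac L2\av{|P_l|}$. We have $\av{|P_1|}=1/2$, and $\av{|P_l|}\le(2l+1)^{-1/2}<1/2$ for $l\ge2$.
\end{proof}

The quadratic relation in \eqref{eq:AB} determines $B_l$ from $A_l$ up to the choice of a square root. As in \cite{Ma}, this choice is forced for $l\ge1$. We need the following quantitative statement.

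\begin{lemma}\label{lem:waves}
Let $u>0$, and let $F=A+iB$ be a normalized solution. Then
\[
 2|A_l|\le r(u),\qquad 1-2B_l\ge\sqrt{1-r(u)^2}\qquad\text{for all } l\ge1 .
\]
\end{lemma}

\begin{proof}
Write $M=u+(M-u)$. By \eqref{eq:low} the second term is nonnegative, and its mean value is $m-u=(K-u)/2$. Lemmas \ref{lem:phase} and \ref{lem:osc}, applied to $A=M\cos\varphi$ and $B=M\sin\varphi$, give
\[
 |A_l|\le\frac{u(1-\varepsilon)}4+\frac{K-u}2=\frac{r(u)}2,\qquad
 |B_l|\le\frac{uK}4+\frac{K(K-u)}2<\frac12 .
\]
Therefore \eqref{eq:AB} implies that $1-2B_l=\sqrt{1-4A_l^2}$.
\end{proof}

\section{Relations between two amplitudes with the same modulus}\label{sec:two}

Let $F^\pm=A^\pm+iB^\pm=Me^{i\varphi^\pm}$ be two normalized solutions. We put
\begin{equation}\label{eq:mean}
 \varphi=\tfrac12(\varphi^++\varphi^-),\qquad
 \chi=\tfrac12(\varphi^+-\varphi^-),\qquad J=2M\sin\chi .
\end{equation}
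The mean phase $\varphi$ satisfies \eqref{eq:range}, and $|\chi|<\pi/4$. The addition formulas give
\begin{align}
 A^++A^-&=2M\cos\chi\cos\varphi, & B^++B^-&=2M\cos\chi\sin\varphi,\label{eq:sums}\\
 \eta:=A^--A^+&=J\sin\varphi, & \xi:=B^+-B^-&=J\cos\varphi .\label{eq:diffs}
\end{align}
Subtracting the relations \eqref{eq:AB} for $F^+$ and $F^-$, we obtain the linear equations
\begin{equation}\label{eq:lin}
 p_l\,\xi_l+q_l\,\eta_l=0,\quad l\ge0,\qquad\text{where}\quad
 p_l=1-B_l^+-B_l^-,\quad q_l=A_l^++A_l^- .
\end{equation}

The mean phase need not solve \eqref{eq:phase}. It does satisfy the following inequality, which is all that we will need.

\begin{lemma}\label{lem:mean}
For all $z\in[-1,1]$,
\begin{equation}\label{eq:sub}
 \int M(z_1)M(z_2)\sin^2\delta\varphi\;d\nu_z\le KM(z)\Bigl(1-\frac{\sin^2\varphi(z)}{K^2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $z$. The measure $d\rho=M(z)^{-1}M(z_1)M(z_2)\,d\nu_z$ has mass at most $K$. Half the sum and half the difference of the equations \eqref{eq:phase} for $\varphi^\pm=\varphi\pm\chi$ are
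\[
 \sin\varphi(z)\cos\chi(z)=\int\cos\delta\varphi\,\cos\delta\chi\;d\rho,\qquad
 \cos\varphi(z)\sin\chi(z)=-\int\sin\delta\varphi\,\sin\delta\chi\;d\rho .
\]
Put
\[
 I=\int\sin^2\delta\varphi\;d\rho,\qquad D=\int\sin^2\delta\chi\;d\rho,\qquad
 a=\cos^2\varphi(z),\qquad b=\sin^2\chi(z).
\]
Then $I,D\in[0,K]$. Also $a>b$, because $\varphi+|\chi|=\max(\varphi^+,\varphi^-)<\pi/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
 (1-a)(1-b)\le(K-I)(K-D),\qquad ab\le ID .
\end{equation}

We claim that $D\ge b$. If $D<b$, the second inequality in \eqref{eq:cs} gives $I>a>b$ and $D\ge ab/I$. Hence
\[
 (K-I)(K-D)\le(1-I)\Bigl(1-\frac{ab}I\Bigr)=(1-a)(1-b)-\frac{(I-a)(I-b)}I<(1-a)(1-b),
\]
which contradicts the first inequality in \eqref{eq:cs}. This proves the claim.

It follows that $K-D\le K(1-b)$. Now \eqref{eq:cs} yields $1-a\le K(K-I)$, and this is \eqref{eq:sub}.
\end{proof}

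\section{Positivity of comparison forms}\label{sec:pos}

In this section $\varphi$ is any continuous function which satisfies \eqref{eq:range} and \eqref{eq:sub}. Let $n\ge0$ be a continuous function on $[-1,1]$, let $y\ge0$ be a number, and assume that
\begin{equation}\label{eq:adm}
 2K\Bigl\langle\frac{n^2}M\Bigr\rangle+\frac{K^2y^2}{\varepsilon^2}<1 .
\end{equation}
In particular, $y<\varepsilon/K$. We define
\begin{equation}\label{eq:XY}
 X_l=1-2(n\sin\varphi)_l,\qquad Y_l=2(n\cos\varphi)_l-y,\qquad l\ge0 .
\end{equation}
In the setting of Section \ref{sec:two}, the choice $n=M\cos\chi$, $y=0$ gives $X_l=p_l$ and $Y_l=q_l$, by \eqref{eq:sums}.

\begin{lemma}\label{lem:inj}
Let \eqref{eq:adm} hold. If $J\in L^2$ satisfies
\begin{equation}\label{eq:ker}
 X_l\,(J\cos\varphi)_l+Y_l\,(J\sin\varphi)_l=0\qquad\text{for all } l\ge0,
\end{equation}
then $J=0$.
\end{lemma}

\begin{proof}
Put $H=\cos\varphi-y\sin\varphi$, and note that $H\ge\varepsilon-yK>0$. By \eqref{eq:FH}, the equations \eqref{eq:ker} mean that
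\[
 JH=2(J\cos\varphi)*(n\sin\varphi)-2(J\sin\varphi)*(n\cos\varphi).
\]
Since $\nu_z$ is symmetric and $\sin\delta\varphi$ is antisymmetric, for almost every $z$ we get
\[
 J(z)H(z)=-\int\bigl(J(z_1)n(z_2)-J(z_2)n(z_1)\bigr)\sin\delta\varphi\;d\nu_z .
\]
The Cauchy--Schwarz inequality and \eqref{eq:sub} imply that
\begin{equation}\label{eq:pt}
 J^2H^2\le KM\Bigl(1-\frac{\sin^2\varphi}{K^2}\Bigr)E,\qquad
 E(z):=\int\frac{\bigl(J(z_1)n(z_2)-J(z_2)n(z_1)\bigr)^2}{M(z_1)M(z_2)}\,d\nu_z .
\end{equation}
Expanding the square, we find
\[
 E=2\,\frac{J^2}M*\frac{n^2}M-2\,\frac{Jn}M*\frac{Jn}M .
\]
By Fubini's theorem, the mean value of a convolution is the product of the mean values. Therefore
\begin{equation}\label{eq:E}
 \av E=2\Bigl\langle\frac{J^2}M\Bigr\rangle\Bigl\langle\frac{n^2}M\Bigr\rangle-2\Bigl\langle\frac{Jn}M\Bigr\rangle^2
 \le2\Bigl\langle\frac{J^2}M\Bigr\rangle\Bigl\langle\frac{n^2}M\Bigr\rangle .
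\end{equation}

Next, $1-K^{-2}\sin^2\varphi=\cos^2\varphi-\varepsilon^2K^{-2}\sin^2\varphi$, and so
\[
 H^2-\Bigl(1-\frac{K^2y^2}{\varepsilon^2}\Bigr)\Bigl(1-\frac{\sin^2\varphi}{K^2}\Bigr)
 =\Bigl(\frac\varepsilon K\sin\varphi-\frac{Ky}\varepsilon\cos\varphi\Bigr)^2\ge0 .
\]
We insert this into \eqref{eq:pt} and divide by $MH^2$. This gives $(1-K^2y^2/\varepsilon^2)J^2/M\le KE$. Taking mean values and using \eqref{eq:E}, we arrive at
\[
 \Bigl(1-\frac{K^2y^2}{\varepsilon^2}-2K\Bigl\langle\frac{n^2}M\Bigr\rangle\Bigr)\Bigl\langle\frac{J^2}M\Bigr\rangle\le0 .
\]
By \eqref{eq:adm}, $J=0$.
\end{proof}

Condition \eqref{eq:adm} remains true when $n$ is scaled down to zero. The standard continuity method therefore turns injectivity into positivity.

\begin{proposition}\label{prop:pos}
Let \eqref{eq:adm} hold, and let $2K\av n<1$. Then $X_l>0$ for all $l\ge0$, and
\begin{equation}\label{eq:pos}
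 \av{f^2\cot\varphi}+\sum_{l\ge0}(2l+1)\frac{Y_l}{X_l}f_l^2>0\qquad\text{for all } f\in L^2\setminus\{0\}.
\end{equation}
\end{proposition}

\begin{proof}
For $t\in[0,1]$, define $X_l(t)$ and $Y_l(t)$ by \eqref{eq:XY} with $tn$ in place of $n$ and with the same $y$. Then $X_l(t)\ge1-2K\av n>0$. The function $\cot\varphi$ is continuous on $[-1,1]$ by \eqref{eq:range}. Hence
\[
 L_tf=f\cot\varphi+\sum_{l\ge0}(2l+1)\frac{Y_l(t)}{X_l(t)}f_lP_l
\]
defines a family of bounded self-adjoint operators on $L^2$, which is continuous in $t$ in the operator norm.

The operator $L_0$ is multiplication by $\cot\varphi-y\ge\varepsilon/K-y>0$. The operator $L_t-L_0$ is diagonal in the Legendre basis. Its eigenvalues $Y_l(t)/X_l(t)+y$ tend to zero, because the Legendre coefficients of $n\sin\varphi$ and $n\cos\varphi$ do. Thus $L_t-L_0$ is compact, and $L_t$ is a Fredholm operator of index zero.

If $L_tf=0$, then $J=f/\sin\varphi\in L^2$ satisfies \eqref{eq:ker} for the pair $(tn,y)$, and $f=0$ by Lemma \ref{lem:inj}. So $L_t$ is invertible for every $t\in[0,1]$. The minimum of the spectrum of $L_t$ is continuous in $t$, is positive at $t=0$ and never vanishes. It is therefore positive at $t=1$, which proves \eqref{eq:pos}.
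\end{proof}

\section{Proofs of the uniqueness results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:crit}}\label{sec:proofcrit}

By Lemma \ref{lem:phase} it suffices to show that two normalized solutions $F^\pm$ coincide. Suppose that they do not. In the notation of Section \ref{sec:two}, none of the functions $\chi$, $J$, $\eta$ then vanishes identically. By Lemma \ref{lem:mean}, the results of Section \ref{sec:pos} apply to the mean phase $\varphi$.

\medskip\noindent\textit{Step 1. The case $u\le v$.}
This condition is equivalent to $2Km\le1$. Take $n=M\cos\chi$ and $y=0$. Since $\chi$ is continuous and not identically zero, we have $2K\av{n^2/M}<2Km\le1$, so \eqref{eq:adm} holds. By \eqref{eq:sums}--\eqref{eq:lin}, the function $J$ satisfies \eqref{eq:ker}. Lemma \ref{lem:inj} gives $J=0$, a contradiction.

In the remaining steps $u>v$ and \eqref{eq:crit} holds.

\medskip\noindent\textit{Step 2. Choice of the comparison form.}
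We take
\begin{equation}\label{eq:choice}
 w=\frac{u-v}2=m-\frac1{2K},\qquad n=(M-w)\cos\chi,\qquad y=\frac{w\,h(u)}2 .
\end{equation}
By \eqref{eq:low} we have $0<w<u\le M$, so $n>0$. Since $\chi\not\equiv0$,
\[
 2K\av n<2K(m-w)=1 .
\]
Using $M\ge u$ once more, we obtain
\[
 2K\Bigl\langle\frac{n^2}M\Bigr\rangle\le2K\Bigl(m-2w+\frac{w^2}u\Bigr)=1-Kw\,\frac{u+v}u=1-\frac{2Kw^2}{g(u)} .
\]
On the other hand, \eqref{eq:crit} gives
\[
 \frac{K^2y^2}{\varepsilon^2}=\frac{Kw^2h(u)^2}{4v}<\frac{2Kw^2}{g(u)} .
\]
Thus \eqref{eq:adm} holds, and Proposition \ref{prop:pos} applies to the pair $(n,y)$.

\medskip\noindent\textit{Step 3. Comparison of the partial waves.}
Put $T_l=q_l/p_l$ whenever $p_l\ne0$. By Lemma \ref{lem:waves},
\begin{equation}\label{eq:T}
 p_l>0,\qquad |T_l|\le\frac{r(u)}{\sqrt{1-r(u)^2}}\qquad\text{for } l\ge1 .
\end{equation}
The functions
\[
 c=\cos\chi\cos\varphi=\tfrac12(\cos\varphi^++\cos\varphi^-),\qquad
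 s=\cos\chi\sin\varphi=\tfrac12(\sin\varphi^++\sin\varphi^-)
\]
take values in $[\varepsilon,1]$ and $[0,K]$, respectively. By \eqref{eq:sums}, \eqref{eq:XY} and \eqref{eq:choice}, we have $X_l=p_l+2ws_l$ and $Y_l=q_l-2wc_l-y$. Hence
\begin{equation}\label{eq:comp}
 T_lX_l-Y_l=y+2w(c_l+T_ls_l)\qquad\text{if } p_l\neq0 .
\end{equation}
For $l\ge1$, Lemma \ref{lem:osc} and \eqref{eq:T} give
\[
 |c_l+T_ls_l|\le\tfrac14\bigl(1-\varepsilon+K|T_l|\bigr)\le\tfrac14h(u).
\]
The right side of \eqref{eq:comp} is therefore nonnegative. Since $X_l>0$, we conclude that $T_l\ge Y_l/X_l$ for all $l\ge1$.

Note that $q_0>0$, because $A^\pm>0$. If $p_0>0$, then all terms on the right side of \eqref{eq:comp} are positive for $l=0$, and so $T_0\ge Y_0/X_0$ as well.

Consider the bounded quadratic form
\[
 Q(f)=\av{f^2\cot\varphi}+\sum_{l\ge1}(2l+1)T_lf_l^2,\qquad f\in L^2 .
\]
The inequalities just proved and \eqref{eq:pos} show that, for $f\ne0$,
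\begin{align}
 Q(f)&>0&&\text{if } f_0=0,\label{eq:Q1}\\
 Q(f)+T_0f_0^2&>0&&\text{if } p_0>0.\label{eq:Q2}
\end{align}

\medskip\noindent\textit{Step 4. The $s$-wave.}
By \eqref{eq:diffs} and \eqref{eq:lin}, we have $\eta\cot\varphi=\xi$ and $T_l\eta_l=-\xi_l$ for $l\ge1$. Parseval's identity yields
\begin{equation}\label{eq:Qeta}
 Q(\eta)=\xi_0\eta_0,\qquad Q(\eta-\eta_0)=\av{\cot\varphi}\,\eta_0^2-\xi_0\eta_0 .
\end{equation}
We now use \eqref{eq:lin} for $l=0$ and distinguish three cases.

If $p_0>0$, then $\xi_0=-T_0\eta_0$. Thus $Q(\eta)+T_0\eta_0^2=0$, contrary to \eqref{eq:Q2}.

If $p_0=0$, then $\eta_0=0$, since $q_0>0$. Thus $Q(\eta)=0$, contrary to \eqref{eq:Q1}.

If $p_0<0$, then $\xi_0=|T_0|\eta_0$. The last inequality in \eqref{eq:low}, applied to both solutions, gives $B^++B^-\ge2|p_0|$. By \eqref{eq:sums},
\[
 \av{\cot\varphi}=\Bigl\langle\frac{A^++A^-}{B^++B^-}\Bigr\rangle\le\frac{q_0}{2|p_0|}=\frac{|T_0|}2 .
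\]
Hence \eqref{eq:Qeta} implies that $Q(\eta-\eta_0)\le-\frac12|T_0|\eta_0^2$. In view of \eqref{eq:Q1}, this forces first $\eta-\eta_0=0$ and then $\eta_0=0$. So $\eta=0$, again a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

We apply Theorem \ref{thm:crit} with $K=0.95$. Then $\varepsilon^2=0.0975$, $v=39/380$ and $8v=78/95>0.82$. Since $u\le K$, it is enough to prove that
\begin{equation}\label{eq:num}
 h(u)^2g(u)<0.82\qquad\text{for all } u\in[v,0.95].
\end{equation}

The function $h$ is convex, because $r$ is affine and $x\mapsto x/\sqrt{1-x^2}$ is convex on $[0,1)$. The function $g(u)=u-2v+2v^2/(u+v)$ is convex as well, and it is nonnegative for $u\ge v$. For every $\lambda>0$, the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
 h^2g\le\frac{(2h+\lambda g)^3}{27\lambda},
\end{equation}
and the convex function $2h+\lambda g$ attains its maximum on an interval at an endpoint. Evaluations at four points will therefore suffice.

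Since $\varepsilon>0.312$, we have $1-\varepsilon<0.688$ and $r(u)<0.95-0.656\,u$. Together with $v>0.1$, this gives the following upper bounds:
\[
\begin{array}{c|cccc}
 u & v & 0.4 & 0.7 & 0.95\\ \hline
 r(u)\le & 0.8844 & 0.6876 & 0.4908 & 0.3268\\
 h(u)\le & 2.490 & 1.588 & 1.224 & 1.017\\
 g(u)\le & 0 & 0.237 & 0.521 & 0.765
\end{array}
\]
We insert them into \eqref{eq:amgm} on three intervals:
\[
\begin{array}{c|c|c|l}
 \text{interval} & \lambda & \text{bound for } 2h+\lambda g & \text{bound for } h^2g\\ \hline
 {[v,\,0.4]} & 7 & 5 & 5^3/189<0.662\\
 {[0.4,\,0.7]} & 2.5 & 3.77 & 3.77^3/67.5<0.794\\
 {[0.7,\,0.95]} & 1.7 & 3.34 & 3.34^3/45.9<0.812
\end{array}
\]
This proves \eqref{eq:num}, and with it Theorem \ref{thm:main}. \qed

\section{Discussion of the assumptions of Theorem \ref{thm:main}}\label{sec:disc}

\begin{remark}
The constant $0.95$ is close to the limit of the criterion \eqref{eq:crit}. For $K=0.96$ and $u=0.8$, its left side exceeds $0.9$, while its right side is less than $0.66$. This is a limitation of the proof and gives no evidence against Martin's conjecture. Subtracting $w$ from $M$ perturbs the partial waves with $l\ge1$, and in \eqref{eq:comp} we compensate for all these perturbations by the single shift $y$. Condition \eqref{eq:adm} requires $y<\varepsilon/K$, and this bound tends to zero as $K\to1$.
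\end{remark}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:crit} remain true if $S^2$ is replaced by $S^{d-1}$, $d\ge4$, in \eqref{eq:unit} and \eqref{eq:mu}. In this case $\av f$ is the mean of $f(\theta\cdot\omega)$ over $\omega\in S^{d-1}$, and $P_l$ is the Gegenbauer polynomial normalized by $P_l(1)=1$. The factor $2l+1$ becomes the dimension $N_l$ of the space of spherical harmonics of degree $l$. The only numerical property of the sphere that we used is the bound $\av{|P_l|}\le1/2$ in Lemma \ref{lem:osc}. It follows from $\av{P_l^2}=1/N_l\le1/4$ for $l\ge1$.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have shown that the differential cross section at one energy and elastic unitarity determine a continuous scattering amplitude, up to the trivial ambiguity, whenever $\sin\mu\le0.95$. The result is global: the two amplitudes are not assumed to be close, and the hypothesis involves only the measured data.

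Martin's conjecture is left open for $0.95<\sin\mu<1$. Lemma \ref{lem:mean} and Proposition \ref{prop:pos} hold for every $K<1$, so the loss occurs in the comparison of the two forms. That comparison does not use the decay of $c_l$ and $s_l$ as $l\to\infty$. A version of Proposition \ref{prop:pos} with a shift depending on $l$ would be a natural next step.

\end{document}
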